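\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Strong homotopy bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lin}[1]{\langle#1\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\begin{abstract}
We prove Markl's conjecture that strong homotopy bialgebras are governed by convex polytopes, as $A_\infty$-algebras are by the associahedra. We obtain a closed formula, with coefficients $0$ and $\pm1$, for the minimal model of the bialgebra properad over the integers. We also give polytopes for morphisms and formulae for homotopy transfer.
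\end{abstract}

\maketitle

\section{Introduction}

An $A_\infty$-algebra is an algebra over the minimal model of the associative operad. Since the work of Stasheff \cite{St} this model has been understood geometrically: it has one generator for each associahedron, and the differential of a generator is the sum of the facets. A bialgebra has a coproduct as well as a product, so it is governed by a properad \cite{Va}. A minimal model of a properad is a free properad with a decomposable differential. Its transpose is a strong homotopy (sh) properad in the sense of Gran{\aa}ker \cite{Gr}, whose transfer theorem is the general tool for producing such models. The bialgebra properad $\cB$ is the basic example in which the higher operations of an sh properad are needed, since the compatibility of product and coproduct is not a quadratic relation. To write down the axioms of a strong homotopy bialgebra one has to know these operations.

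Markl \cite{Ma1} proved, in characteristic zero, that $\cB$ has a minimal model with one generator $\xi^m_n$ of degree $m+n-3$ for each $m,n\geq1$ with $m+n\geq3$; see also \cite{MaVo}. His differential is constructed by an inductive perturbation argument. Merkulov and Vallette \cite{MeVa} recovered it by homotopy transfer, which requires the choice of a contraction. Markl conjectured in \cite{Ma1} that there are \emph{convex polytopes} $K^m_n$ of dimension $m+n-3$, extending the associahedra, such that $\partial\xi^m_n$ is the sum of the facets of $K^m_n$. Saneblidze and Umble \cite{SU1,SU2} constructed cell complexes for this purpose, the biassociahedra, by a long recursion based on diagonals of permutahedra. A coarser family, the step-one biassociahedra of \cite{Ma2}, was realized by convex polytopes in \cite{CP}. The facets of these are not the terms of the differential: already for $\xi^2_3$ one gets a hexagon, while the differential has seven terms. The facets have to be subdivided by iterated diagonals, and the difficulty is that the associahedra have no coassociative operadic diagonal \cite{MS}. To our knowledge the conjecture has remained open.

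The main purpose of this paper is to prove it. We construct $K^m_n$ by an explicit support function. Every face is combinatorially a product of polytopes of the same family, and $K^1_n$ is Loday's associahedron \cite{Lo}. The cellular boundary defines a minimal model of $\cB$ over $\Z$. The coefficient of a graph in $\partial\xi^m_n$ is $0$ or $\pm1$, and it is read off from the signs of certain determinants attached to that graph, with no recursion. The same construction gives convex polytopes for morphisms, extending the multiplihedra, and formulae for transfer over any commutative ring. We do not claim that our polytopes have the same cells as the complexes of \cite{SU2}.

The idea is to record a graph by the heights at which its paths merge and split. These heights are attached to the sides of a rectangular grid, and we let them propagate across the grid by a piecewise linear rule. The use of heights is familiar from \cite{Ma2,CP}. Subdividing by a generic displacement goes back to \cite{FS}, and underlies the diagonal of the associahedra in \cite{MTTV}. The new point is that our displacement is proportional to the time elapsed since two paths were split. This makes the rule local on the grid, so that it restricts to a rule of the same kind at every vertex, and no coassociativity is needed.

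Bialgebras are not required to have a unit or a counit. We work over $\Z$ unless otherwise stated. Differentials have degree $-1$, and the Koszul sign rule is in force. We write $[n]=\{1,\ldots,n\}$ and $x_+=\max(x,0)$, and $\lin{\sigma}$ is the linear span of $\sigma$. Cones are relatively open.

Section 2 contains the combinatorics. In 2.1 and 2.2 we describe the graphs that we use, and in 2.3 we encode them by arrays of heights. The propagation rule is introduced in 2.4, and in 2.5 we show that it defines a fan with a product structure along each cone. In 3.1 we give the formula for the differential. We construct the polytopes in 3.2 and show in 3.3 that they give a minimal model. Morphisms and transfer are treated in 3.4 and 3.5.

\section{Graphs, grids and fans}

\subsection{Monomials}\hspace{1pt}

\begin{definition}
A \emph{monomial} of type $(m,n)$ is a connected directed graph without directed cycles, with $m$ numbered output legs and $n$ numbered input legs, and with linear orders on the outputs and on the inputs of each vertex. A vertex with $q$ outputs and $p$ inputs has \emph{type} $(q,p)$, and we require $p,q\geq1$ and $p+q\geq3$. Its \emph{degree} is $p+q-3$. The degree of a monomial is the sum of the degrees of its vertices.
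\end{definition}

An edge $e$ goes from the vertex $e^-$ to the vertex $e^+$. Let $\cM$ be the free properad on generators $\xi^m_n$ of degree $m+n-3$, each spanning a regular $\Sigma_m\times\Sigma_n$-module. A monomial with ordered vertices is an element of $\cM$, and reordering the vertices multiplies it by the Koszul sign. Monomials have no automorphisms, and together with the unit they form a basis of $\cM$. We put $\mu=\xi^1_2$ and $\Delta=\xi^2_1$.

Given a monomial $\Gamma$ and, for each vertex $v$, a monomial $\gamma_v$ of the type of $v$, we denote by $\Gamma(\gamma)$ the result of substituting the $\gamma_v$ for the vertices. A derivation $\partial$ of $\cM$ acts by substituting $\partial\xi^q_p$ for one vertex at a time. Its transpose is a coderivation of the cofree coproperad on the dual generators, and $\partial^2=0$ says precisely that this is an sh properad structure \cite{Gr}.

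\begin{definition}
The properad $\cB$ is generated by $\mu$ and $\Delta$, subject to associativity, coassociativity and $\Delta\mu=(\mu\otimes\mu)\tau(\Delta\otimes\Delta)$.
\end{definition}

Here and in the examples, $\tau$ regroups the tensor factors by transposing a rectangular array.

\subsection{Grid graphs}\hspace{1pt}

For a vertex, edge or leg $z$ of a monomial, let $I(z)\subset[n]$ be the set of inputs from which $z$ can be reached, and $J(z)\subset[m]$ the set of outputs that can be reached from $z$.

\begin{definition}
A monomial is a \emph{grid graph} if
\begin{enumerate}
\item there is exactly one directed path from each input $j$ to each output $i$,
\item all the sets $I(z)$ and $J(z)$ are intervals,
\item at each vertex the inputs $e$ are ordered as the intervals $I(e)$, and the outputs $e$ as the intervals $J(e)$.
\end{enumerate}
\end{definition}

We picture the path from $j$ to $i$ as the square $(j,i)$ of a board with $n$ columns and $m$ rows. The paths through $z$ fill the rectangle $I(z)\times J(z)$. The paths ending at a given output form a planar tree, and so do the paths starting at a given input. If $\Gamma$ and all $\gamma_v$ are grid graphs, then so is $\Gamma(\gamma)$.

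The board has vertical lines $k\in[n-1]$ and horizontal lines $l\in[m-1]$, which are made of unit \emph{sides}. A vertex $v$ of type $(q,p)$ determines the set $X(v)$ of the $p-1$ vertical lines separating the intervals $I(e)$ of its inputs. Likewise it determines the set $Y(v)$ of the $q-1$ horizontal lines separating the intervals $J(e)$ of its outputs. To the sides we attach the vertices
\begin{align*}
A(k,i)&=\text{the first common vertex of the paths $(k,i)$ and $(k+1,i)$},\\
B(j,l)&=\text{the last common vertex of the paths $(j,l)$ and $(j,l+1)$}.
\end{align*}
Thus
\begin{equation}\label{eqn:sides}
\begin{split}
A(k,i)=v&\iff k\in X(v),\ i\in J(v),\\
B(j,l)=v&\iff j\in I(v),\ l\in Y(v).
\end{split}
\end{equation}
Every vertex is attached to some side. Hence there are finitely many grid graphs of each type. Also $q\leq m$ and $p\leq n$ for every vertex, and only the corolla has a vertex of type $(m,n)$.

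Four sides meet at a \emph{crossing} $c=(k,l)$. We denote their vertices by
$$
A_c=A(k,l),\quad A'_c=A(k,l+1),\quad B_c=B(k,l),\quad B'_c=B(k+1,l).
$$

\begin{definition}
A crossing is \emph{closed} if the four paths around it have a common vertex, and \emph{open} otherwise. It is \emph{critical} if $A_c=B_c$. The open crossings cut the lines of the board into \emph{segments}.
\end{definition}

By (\ref{eqn:sides}), the critical crossings are the elements of the sets $X(v)\times Y(v)$, and they are closed.

\begin{lemma}\label{lem:crossing}
At a closed crossing $A_c=A'_c$ and $B_c=B'_c$, and $A_c$ precedes or equals $B_c$. At an open crossing each of $B_c,B'_c$ strictly precedes each of $A_c,A'_c$. The segments correspond bijectively to the elements of $\bigsqcup_v\bigl(X(v)\sqcup Y(v)\bigr)$. If $\Gamma$ has $\nu$ vertices and $g$ open crossings, then
\begin{equation}\label{eqn:degree}
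\deg\Gamma=m+n-2+2g-\nu.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $z$ lies on all four paths. The paths from $k$ and $k+1$ to $z$ first meet at $A_c=A'_c$, and the paths from $z$ to $l$ and $l+1$ part at $B_c=B'_c$.

Any one of $A_c,A'_c$ lies on a common path with any one of $B_c,B'_c$. If the former precedes or equals the latter, then it is reached from $k$ and $k+1$, and it reaches $l$ and $l+1$. The crossing is then closed.

It follows that two consecutive sides of a line carry the same vertex if and only if the crossing between them is closed. With (\ref{eqn:sides}) this gives the bijection. There are $m+n-2+2g$ segments, and a vertex $v$ accounts for $\deg v+1$ of them.
\end{proof}

\begin{example}
In type $(2,2)$ there is one crossing. It is closed and not critical for $\Delta\mu$, critical for $\xi^2_2$, and open for $(\mu\otimes\mu)\tau(\Delta\otimes\Delta)$.
\end{example}

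\subsection{A lemma on heights}\hspace{1pt}

\begin{definition}
A \emph{height function} on a grid graph is a real function $h$ on its vertices such that each edge has positive \emph{length} $h(e^+)-h(e^-)$. Its \emph{arrays} are $a_{k,i}=h(A(k,i))$ and $b_{j,l}=h(B(j,l))$.
\end{definition}

Around a crossing $(k,l)$ we abbreviate $a=a_{k,l}$, $a'=a_{k,l+1}$, $b=b_{k,l}$ and $b'=b_{k+1,l}$, as in the picture
$$
\begin{array}{ccc} & a' & \\ b & + & b' \\ & a & \end{array}
$$

\begin{lemma}\label{lem:heights}
Passing to arrays is a bijection from grid graphs with height functions to the pairs of real arrays that satisfy, at each crossing,
\begin{equation}\label{eqn:alternative}
a=a'\leq b=b'\qquad\text{or}\qquad\max(b,b')<\min(a,a').
\end{equation}
\end{lemma}
\begin{proof}
The condition is necessary by Lemma \ref{lem:crossing}. Suppose that it holds. At time $s\in\R$, draw the boundary of the board, the vertical sides with $a_{k,i}>s$ and the horizontal sides with $b_{j,l}<s$. At each crossing either nothing is drawn, or two opposite sides are among those drawn. The former happens only under the first alternative of (\ref{eqn:alternative}). So there are no reflex corners and no loose ends, and the complementary regions are rectangles.

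Let $\rho$ be a region at time $s$. The first alternative holds at the crossings inside $\rho$, so the entries are constant along each line inside $\rho$. Just before $s$, therefore, $\rho$ is divided into vertical strips by the lines with entry $s$. Just after $s$ it is divided into horizontal strips in the same way. If one of these divisions is non-trivial, we declare $(\rho,s)$ to be a vertex of height $s$, with the strips as its ordered inputs and outputs. The regions persisting between vertices are the edges. The legs are the columns, for $s\ll0$, and the rows, for $s\gg0$.

Along a directed path the set of columns grows and the set of rows shrinks. Hence the only path from column $j$ to row $i$ is formed by the regions containing the square $(j,i)$. We have constructed a grid graph with a height function having the given arrays.

Conversely, start from a grid graph with a height function, and extend the function monotonically over the edges and legs. The rectangles of the points at height $s$ partition the board. Two adjacent squares lie in the same rectangle exactly when the side between them is not drawn. So the construction recovers the graph and its heights.
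\end{proof}

\subsection{The propagation rule}\hspace{1pt}

Let $\theta=(\alpha_c,\beta_c)$ consist of two positive parameters for each crossing. Put $W=W^m_n=\R^{n-1}\oplus\R^{m-1}$. A point $w=(x,y)\in W$ determines arrays by $a_{k,1}=x_k$, $b_{1,l}=y_l$ and, at each crossing $c$,
\begin{equation}\label{eqn:rule}
t_c=(a-b)_+,\qquad a'=a+\alpha_ct_c,\qquad b'=b-\beta_ct_c.
\end{equation}
The entries are continuous, piecewise linear and positively homogeneous in $w$. Adding a multiple of $\one=(1,\ldots,1)$ to $w$ adds the same constant to all entries. We put $\bar W=W/\R\one$.

The arrays satisfy (\ref{eqn:alternative}), so $w$ determines a grid graph with a height function.

\begin{definition}
We denote by $\sigma_\Gamma$ the set of points of $W$ whose graph is $\Gamma$. We call $\Gamma$ \emph{admissible} if $\sigma_\Gamma$ is non-empty.
\end{definition}

Let $H$ be the space of all real functions on the vertices of $\Gamma$. Define $L:H\ra\R^{2g}$ by taking, for each open crossing $c$, the two linear forms
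\begin{equation}\label{eqn:L}
\begin{split}
&h(A'_c)-h(A_c)-\alpha_c\bigl(h(A_c)-h(B_c)\bigr),\\
&h(B'_c)-h(B_c)+\beta_c\bigl(h(A_c)-h(B_c)\bigr).
\end{split}
\end{equation}
At a closed crossing the arrays of any height function obey (\ref{eqn:rule}). Hence $\sigma_\Gamma$ is linearly isomorphic to the set of height functions in $\ker L$. In particular it is a convex polyhedral cone, and all entries of the arrays are linear on it.

We now choose the parameters. Order the crossings lexicographically, and order the parameters accordingly, with $\alpha_c$ just before $\beta_c$. Consider integer polynomials of degree at most one in each parameter. Of two different terms, we say that the first \emph{dominates} the second if the last parameter occurring in only one of them occurs in the second. We define $\sgn P$ to be the sign of the coefficient of the dominant term of $P$, and $\sgn0=0$.

\begin{definition}
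Let $0<\delta<1$. We call $\theta$ \emph{steep} if each parameter is at most $\delta$ times the product of all the preceding ones.
\end{definition}

For instance, the $j$th parameter may be $\delta^{2^{j-1}}$. For steep $\theta$, a product of parameters is at most $\delta$ times any product dominating it. So $P(\theta)$ has the sign $\sgn P$ as soon as $\delta$ is small in terms of the coefficients of $P$.

Each parameter occurs in only one row of $L$, so all determinants considered below have degree at most one in each parameter. For bounded $m+n$ there are finitely many of them. \emph{From now on we fix a bound on $m+n$, take $\delta$ sufficiently small in terms of this bound, and assume that $\theta$ is steep.} For a vertex $v$, the restriction $\theta_v$ of $\theta$ to $X(v)\times Y(v)$ is then a steep system of parameters for the type of $v$.

\begin{lemma}\label{lem:transverse}
If $\Gamma$ is admissible, then $L$ is surjective and $\sigma_\Gamma$ has codimension $\deg\Gamma$ in $W$.
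\end{lemma}
\begin{proof}
Suppose that $L$ is not surjective. No non-zero minor vanishes at $\theta$, so the rows of $L$ satisfy a linear relation over the field of rational functions in the parameters. Choose a row occurring in this relation. Let $z$ be its parameter and $c$ its crossing.

Let $h$ be any solution of $Lh=0$ over this field. Differentiating with respect to $z$, we see that $L(\partial h/\partial z)$ has the entry $\pm(h(A_c)-h(B_c))$ in the chosen row, and zero in all other rows. The relation forces $h(A_c)=h(B_c)$.

Thus adding the row $h(A_c)-h(B_c)$ to $L$ does not increase its rank. Ranks are detected by minors, so the same holds at $\theta$. But a height function has $h(A_c)>h(B_c)$ at an open crossing, so $\Gamma$ is not admissible. This proves surjectivity. It follows that $\dim\sigma_\Gamma=\nu-2g$, and (\ref{eqn:degree}) gives the codimension.
\end{proof}

\subsection{The fan}\hspace{1pt}

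Fix an admissible graph $\Gamma$. For a vertex $v$ of type $(q,p)$, let $W_v$ be the space $W^q_p$ with the parameters $\theta_v$, and put $\hat W=\bigoplus_vW_v$. By Lemma \ref{lem:crossing}, the coordinates of $\hat W$ correspond to the segments of $\Gamma$. We embed $H$ in $\hat W$ by $h\mapsto(h(v)\one)_v$, so that $\hat W/H=\bigoplus_v\bar W_v$.

\begin{lemma}\label{lem:local}
The cones whose closures meet $\sigma_\Gamma$ are the $\sigma_{\Gamma(\gamma)}$ with each $\gamma_v$ admissible for $\theta_v$. They are non-empty and distinct, and their closures contain $\sigma_\Gamma$. The edges of $\Gamma(\gamma)$ whose lengths vanish at a point of $\sigma_\Gamma$ are those of the $\gamma_v$.

Moreover, there is a homeomorphism
$$
\psi_\Gamma:W/\lin{\sigma_\Gamma}\ra\bigoplus_v\bar W_v
$$
which maps the image of $\sigma_{\Gamma(\gamma)}$ linearly onto the image of $\prod_v\sigma_{\gamma_v}$. Near $\sigma_\Gamma$ it is given by reading the entries of the arrays on the first side of each segment of $\Gamma$.
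\end{lemma}
\begin{proof}
A point $\hat w=(w_v)\in\hat W$ gives a pair of small arrays for each vertex. We spread these over the board. The entry of $v$ belonging to the line $k\in X(v)$ and the output $e$ is put on the vertical sides $(k,i)$ with $i\in J(e)$. The entry belonging to the input $e$ and the line $l\in Y(v)$ is put on the horizontal sides $(j,l)$ with $j\in I(e)$. By (\ref{eqn:sides}), each side receives one entry.

Let $\pi(\hat w)\in W$ consist of the entries on the first sides of the lines. The map $\pi$ is a coordinate projection. Let $\lambda(\hat w)\in\R^{2g}$ consist of the numbers
$$
a'-a-\alpha_c(a-b)\qquad\text{and}\qquad b'-b+\beta_c(a-b)
$$
at the open crossings $c$ of $\Gamma$. The map $\lambda$ is continuous, is linear on each $\prod_v\sigma_{\gamma_v}$, and satisfies
\begin{equation}\label{eqn:lambda}
\lambda(\hat w+h)=\lambda(\hat w)+Lh\qquad(h\in H).
\end{equation}
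Put $Z=\lambda^{-1}(0)$.

Take $w^0\in\sigma_\Gamma$, with height function $h^0$, and consider arrays close to those of $w^0$. At a closed, non-critical crossing of $\Gamma$ we still have $a<b$, so (\ref{eqn:rule}) says that $a=a'$ and $b=b'$. These equations say exactly that the arrays are spread from small arrays. At the critical crossings, (\ref{eqn:rule}) says that the small arrays obey the rule for the $\theta_v$, and so come from a point $\hat w$. At the open crossings we still have $a>b$, and (\ref{eqn:rule}) says that $\lambda(\hat w)=0$. Hence $\pi$ maps a neighbourhood of $h^0$ in $Z$ homeomorphically onto a neighbourhood of $w^0$ in $W$. Its inverse reads the entries on the first sides of the segments.

The map $\pi|_Z$ commutes with positive scaling and with translation by $\ker L\cong\lin{\sigma_\Gamma}$, a space containing $h^0$. It is therefore a homeomorphism $Z\ra W$. By (\ref{eqn:lambda}) and Lemma \ref{lem:transverse}, the projection $Z/\ker L\ra\hat W/H$ is also a homeomorphism. Its inverse is $\hat w\mapsto\hat w-L'\lambda(\hat w)$, for any linear right inverse $L'$ of $L$. These two homeomorphisms define $\psi_\Gamma$.

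Let $\hat w\in Z$ be close to $h^0$, and let $\gamma_v$ be the graph of $w_v$. The heights on the $\gamma_v$ form a height function on $\Gamma(\gamma)$, whose arrays are the spread arrays. By Lemma \ref{lem:heights}, $\pi(\hat w)$ lies in $\sigma_{\Gamma(\gamma)}$. By homogeneity, every admissible family $\gamma$ occurs arbitrarily close to $w^0$.

As $\hat w$ tends to $h^0$, the edges whose lengths tend to zero are those of the $\gamma_v$. Lengths are linear functions on $\sigma_{\Gamma(\gamma)}$, so $\Gamma(\gamma)$ and $w^0$ determine $\gamma$. Since $w^0$ was arbitrary, all the assertions follow.
\end{proof}

\begin{lemma}\label{lem:fan}
The closures of the non-empty cones $\sigma_\Gamma$ form a complete polyhedral fan in $W$. Its smallest cone is $\R\one$, the cone of the corolla.
\end{lemma}
\begin{proof}
The cones partition $W$, so it is enough to show that each relatively open face $F$ of the closure of a cone $\sigma_{\Gamma'}$ is one of them. The set of edges of $\Gamma'$ of length zero is constant on $F$. By Lemma \ref{lem:local}, all points of $F$ have the same graph $\Gamma$, obtained by contracting these edges, and $\sigma_\Gamma$ lies in the closure of $\sigma_{\Gamma'}$. Being convex and relatively open, $\sigma_\Gamma$ lies in a single relatively open face. Hence $\sigma_\Gamma=F$. The last assertion is clear.
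\end{proof}

\section{Polytopes and the minimal model}

\subsection{The differential}\hspace{1pt}

Let $\Gamma$ be a grid graph of type $(m,n)$ and degree $m+n-4$. By (\ref{eqn:degree}) it has $\nu=2g+2$ vertices, which we order as $v_1,\ldots,v_\nu$. For each edge $e$, let $D_e$ be the determinant of the $\nu$ linear forms
$$
h(e^-),\quad h(e^+),\quad\text{and the $2g$ forms (\ref{eqn:L})}
$$
in the variables $h(v_1),\ldots,h(v_\nu)$. It is a polynomial in the parameters.

The segments of $\Gamma$ can be listed in two ways. The first list is
$$
X(v_1),Y(v_1),\ldots,X(v_\nu),Y(v_\nu),
$$
with each set in increasing order. The second list begins with the first segments of the vertical lines and then those of the horizontal lines, in increasing order. It continues, for each open crossing, with the vertical and then the horizontal segment starting there. Let $\omega(\Gamma)$ be the sign of the permutation comparing the two lists, and put $\eta(\Gamma)=\sum_{i<j}\deg v_i$.

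\begin{definition}
If $\sgn D_e$ has the same value $s$ for all edges $e$, we put
$$
\varepsilon(\Gamma)=(-1)^{\eta(\Gamma)}\,\omega(\Gamma)\,s.
$$
Otherwise we put $\varepsilon(\Gamma)=0$. We let $\partial$ be the derivation of $\cM$ with
\begin{equation}\label{eqn:differential}
\partial\xi^m_n=\sum_\Gamma\varepsilon(\Gamma)\,\Gamma,
\end{equation}
where the sum is over the grid graphs of type $(m,n)$ and degree $m+n-4$.
\end{definition}

The term $\varepsilon(\Gamma)\Gamma$ does not depend on the order of the vertices. The definition involves no numerical choice of $\theta$.

\begin{example}
For $\Delta\mu$, with $\mu$ as first vertex, we have $D_e=1$ and $\omega=1$. For the graph with one open crossing, take the vertices in the order $A_c,B_c,A'_c,B'_c$. Then $\omega=1$, and the four determinants are
$$
-1,\qquad-(1+\alpha_c),\qquad-(1+\beta_c),\qquad-(1+\alpha_c+\beta_c).
$$
Hence $\partial\xi^2_2=\Delta\mu-(\mu\otimes\mu)\tau(\Delta\otimes\Delta)$. In the same way,
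$$
\partial\xi^1_3=\mu(\mu\otimes\Id)-\mu(\Id\otimes\mu)\qquad\text{and}\qquad\partial\xi^3_1=(\Id\otimes\Delta)\Delta-(\Delta\otimes\Id)\Delta.
$$
\end{example}

We orient $\bar W$ so that $\one$, followed by a positive basis of $\bar W$, is a positive basis of $W$. For any admissible $\Gamma$ with ordered vertices, we orient $W/\lin{\sigma_\Gamma}$ so that $\psi_\Gamma$ preserves orientation.

\begin{lemma}\label{lem:sign}
A grid graph $\Gamma$ of degree $m+n-4$ is admissible if and only if $\varepsilon(\Gamma)\neq0$. In that case let $w^0\in\sigma_\Gamma$, and let $u$ be a lift to $W$ of a positive basis of $W/\lin{\sigma_\Gamma}$. Then the basis $(\one,w^0,u)$ of $W$ has the sign $\varepsilon(\Gamma)$.
\end{lemma}
\begin{proof}
If $L$ is not surjective, then $\Gamma$ is not admissible and all $D_e$ vanish. Otherwise choose a basis $(\one,h^0)$ of $\ker L$, and a family $r$ in $H$ lifting the standard basis of $\R^{2g}$. Then
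\begin{equation}\label{eqn:det}
D_e(\theta)\cdot\det(\one,h^0,r)=h^0(e^+)-h^0(e^-).
\end{equation}
So one of $\pm h^0$ is a height function exactly when all $D_e$ have the same non-zero sign $s$. This proves the first assertion.

Now let $h^0$ be the height function of $w^0$. Replace $\lambda$ by its linear extension from one maximal cone. Choose a family $\hat u$ in $\ker\lambda$ lifting a positive basis of $\hat W/H$; we may take $u=\pi\hat u$. By (\ref{eqn:det}), the basis $(\one,h^0,r,\hat u)$ of $\hat W$ has the sign $(-1)^{\eta(\Gamma)}s$. The first factor comes from moving the vector $\one\in W_{v_j}$ past $\bar W_{v_i}$ for all $i<j$.

Consider $(\pi,\lambda):\hat W\ra W\oplus\R^{2g}$. Its matrix entries are polynomials in the parameters. When these are set to zero, it takes the first coordinate on each line and the differences of consecutive coordinates, so its determinant is $\omega(\Gamma)$. For small $\delta$ the sign is the same. The map sends $r$ to a lift of the standard basis of $\R^{2g}$, and the other basis vectors to $(\one,w^0,u)$. Since $2g$ is even, the result follows.
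\end{proof}

\subsection{The polytopes}\hspace{1pt}

We define a piecewise linear function on $W^m_n$ by
\begin{equation}\label{eqn:Phi}
\Phi=\sum_{i}\sum_{k\leq k'}\max(a_{k,i},\ldots,a_{k',i})-\sum_{j}\sum_{l\leq l'}\min(b_{j,l},\ldots,b_{j,l'})+\sum_ct_c.
\end{equation}

\begin{thm}\label{thm:polytope}
The function $\Phi$ is the support function of a convex polytope $K^m_n$ of dimension $m+n-3$, whose faces $F_\Gamma$ correspond bijectively to the admissible graphs. Its face poset does not depend on the steep parameters. The face $F_\Gamma$ is combinatorially isomorphic to the product of the polytopes $K^q_p$ over the vertices of $\Gamma$, the isomorphism being substitution of graphs. The cellular boundary of $K^m_n$ is $\sum_\Gamma\varepsilon(\Gamma)F_\Gamma$.
\end{thm}
\begin{proof}
On $\sigma_\Gamma$, the term $\max(a_{k,i},\ldots,a_{k',i})$ is the height of the first common vertex of the paths $(k,i)$ and $(k'+1,i)$. The minima have a similar description. So $\Phi$ is linear on each cone.

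We show that $\Phi$ is convex and not linear near any point $w^0$ of a cone $\sigma_\Gamma$ of codimension one. By Lemma \ref{lem:transverse}, one vertex $v$ of $\Gamma$ has degree one and the others have degree zero.

Suppose that $v$ has type $(1,3)$. There is no critical crossing, so all entries and all $t_c$ are linear near $w^0$. Every summand of $\Phi$ is therefore convex there. Write $X(v)=\{k<k'\}$ and take $i\in J(v)$. Both $a_{k,i}$ and $a_{k',i}$ attain $\max(a_{k,i},\ldots,a_{k',i})$ at $w^0$, and by Lemma \ref{lem:local} their difference takes both signs near $w^0$. So this summand is not linear. Type $(3,1)$ is treated in the same way, using a minimum.

Suppose that $v$ has type $(2,2)$. There is exactly one critical crossing $c$. Near $w^0$, the difference $\ell=a-b$ at $c$ is linear, it takes both signs by Lemma \ref{lem:local}, and $t_c=\ell_+$. At all other crossings the rule (\ref{eqn:rule}) is linear, and $t_c$ enters the arrays only through $\alpha_ct_c$ and $\beta_ct_c$. Hence each entry, and each $t_{c'}$ with $c'\neq c$, is a linear function plus $O(\delta)\ell_+$. No vertex has more than two inputs or two outputs, so each maximum and minimum in (\ref{eqn:Phi}) is attained by a single entry at $w^0$. Consequently
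$$
\Phi=\text{linear}+(1+O(\delta))\,\ell_+
$$
near $w^0$, with an implied constant depending only on $m$ and $n$. For small $\delta$ this is convex and not linear.

On any line avoiding the cones of codimension at least two, $\Phi$ is thus convex, and it breaks at each wall that the line crosses. By continuity $\Phi$ is convex, and its domains of linearity are the closed maximal cones. It is therefore the support function of the convex hull of its gradients, and the normal fan of this polytope is the fan of Lemma \ref{lem:fan}. This gives the dimension and the faces.

By Lemma \ref{lem:local}, $F_\Gamma$ is combinatorially the product of the polytopes for the parameters $\theta_v$. By Lemma \ref{lem:sign}, the set of facets does not depend on $\theta$. Every proper face lies in a facet, so induction on $m+n$ shows that the whole face poset is independent of $\theta$.

Finally, the tangent space of $F_\Gamma$ is dual to $W/\lin{\sigma_\Gamma}$, and we give it the dual orientation. For a facet, a point $w^0\in\sigma_\Gamma$ is an outer normal. So Lemma \ref{lem:sign} says that the incidence number is $\varepsilon(\Gamma)$.
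\end{proof}

For rational $\theta$ the vertices of $K^m_n$ are rational. For $m=1$ there are no crossings, every planar tree is admissible, and $\Phi=\sum_{k\leq k'}\max(x_k,\ldots,x_{k'})$ is the support function of Loday's associahedron. For $n=1$ we get its negative.

\begin{example}
Take $(m,n)=(2,3)$, normalize $y_1=0$, and number the two crossings $1$ and $2$. The two rows of the array $a$ are $(x_1,x_2)$ and $(x_1+\alpha_1t_1,x_2+\alpha_2t_2)$, where $t_1=(x_1)_+$ and $t_2=(x_2+\beta_1t_1)_+$. The rays of the fan and their graphs are
$$
\begin{array}{ll}
x_1=x_2<0 & \Delta\,\xi^1_3\\[2pt]
x_1=0>x_2 & \xi^2_2(\Id\otimes\mu)\\[2pt]
x_2=-\beta_1x_1<0 & (\mu\otimes\mu)\tau(\Delta\otimes\xi^2_2)\\[2pt]
x_1=x_2>0 & \bigl(\xi^1_3\otimes\mu(\Id\otimes\mu)\bigr)\tau\Delta^{\otimes3}\\[2pt]
(1+\alpha_2)x_2=(1+\alpha_1-\alpha_2\beta_1)x_1>0\qquad & \bigl(\mu(\mu\otimes\Id)\otimes\xi^1_3\bigr)\tau\Delta^{\otimes3}\\[2pt]
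x_1=0<x_2 & (\mu\otimes\mu)\tau(\xi^2_2\otimes\Delta)\\[2pt]
x_2=0>x_1 & \xi^2_2(\mu\otimes\Id).
\end{array}
$$
So $K^2_3$ is a heptagon, as predicted in \cite{Ma1}. At $\theta=0$ the fourth and fifth rays coincide, which leaves the hexagon mentioned in the introduction.
\end{example}

\subsection{The minimal model}\hspace{1pt}

Together with Theorem \ref{thm:polytope}, the next theorem proves Markl's conjecture. The grading by paths in its proof is due to Kontsevich, see \cite{Ma1,MaVo}.

\begin{thm}\label{thm:model}
The derivation (\ref{eqn:differential}) squares to zero, and $F_\Gamma\mapsto\Gamma$ embeds the cellular chain complex of $K^m_n$ in $(\cM(m,n),\partial)$. The projection $(\cM,\partial)\ra\cB$ is a quasi-isomorphism over $\Z$, and remains one over any commutative ring. Thus $(\cM,\partial)$ is a minimal model of $\cB$.
\end{thm}
\begin{proof}
An orientation of a face of a polytope is a coorientation of its normal cone. If $\sigma$ is a facet of the cone $\sigma'$, the incidence number compares the coorientation of $\sigma$ with a vector pointing into $\sigma'$ followed by the coorientation of $\sigma'$. This description of cellular chains is invariant under homeomorphisms of fans that are linear on the cones, and it takes products to tensor products. Hence $\psi_\Gamma$ induces an isomorphism of complexes
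\begin{equation}\label{eqn:product}
C(F_\Gamma)\cong\bigotimes_vC(K^{q_v}_{p_v}),
\end{equation}
where $(q_v,p_v)$ is the type of $v$.

Near a point of $\sigma_{\Gamma(\gamma)}$ close to $\sigma_\Gamma$ we have $\psi_{\Gamma(\gamma)}=(\prod_v\psi_{\gamma_v})\circ\psi_\Gamma$, since both sides read the same entries of the arrays. So (\ref{eqn:product}) takes the oriented face $F_{\Gamma(\gamma)}$ to $\bigotimes_vF_{\gamma_v}$. By Theorem \ref{thm:polytope}, the boundary of $F_\Gamma$ is then obtained by substituting (\ref{eqn:differential}) for one vertex at a time, with the Koszul signs. Thus $F_\Gamma\mapsto\Gamma$ intertwines the cellular boundary with $\partial$. It follows that $\partial^2\xi^m_n=0$. The bound on $m+n$ was arbitrary, so $\partial^2=0$.

We now compute the homology. Substituting a grid graph for a vertex preserves the number of directed paths from each input to each output. The total number of paths is at least $n+\sum_v(q_v-1)$ and at least $m+\sum_v(p_v-1)$, as one sees by unfolding the graph into trees from the inputs or from the outputs. So $\cM$ is a direct sum of complexes of finite rank, and the filtration below is finite on each of them.

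Call a vertex a \emph{product} if $q=1$, a \emph{coproduct} if $p=1$, and \emph{mixed} otherwise. Call an edge a \emph{neck} if it goes from a product to a coproduct. The monomials with no mixed vertices and no necks span a subcomplex $\cN$.

Filter $\cM$ by the number of vertices, with mixed vertices counted twice. The differential does not lower this number. The only terms preserving it replace a mixed vertex $\xi^q_p$ by the neck $\pm\xi^q_1\xi^1_p$. Distinct necks are disjoint, and contracting or expanding one creates no other. The associated graded complex is therefore a direct sum indexed by the monomials without necks. If such a monomial has $r$ mixed vertices, its summand is a tensor product of $r$ copies of the acyclic complex $\Z\xrightarrow{\pm1}\Z$. Hence $\cM/\cN$ is acyclic.

A monomial of $\cN$ consists of a planar tree of coproducts at each input, a planar tree of products at each output, and a bijection between their leaves. The trees may be trivial. The differential preserves the numbers of leaves and the bijection. So $\cN$ is a direct sum of cellular chain complexes of products of associahedra. The homology of $\cM$ is thus free abelian and concentrated in degree zero.

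By the example in 3.1, the boundaries of the generators of degree one are the relations of $\cB$, so $H_0(\cM)=\cB$. All the groups involved are free, and the statement survives any change of coefficients.
\end{proof}

The prop generated by a properad of this kind is, in each arity, a direct sum of tensor products of its components. So the theorem holds for props as well, which is the setting of \cite{Ma1}.

\subsection{Morphisms}\hspace{1pt}

Let $\cM^\ra$ be the free properad with two colours, $-$ and $+$, on the following generators. There is a copy $\xi^m_{n,\pm}$ of $\xi^m_n$ in each colour. For all $m,n\geq1$ there is a generator $f^m_n$ of degree $m+n-2$, with inputs coloured $-$ and outputs coloured $+$.

We erase the vertices $f^1_1$ from a monomial of $\cM^\ra$ and mark the other vertices $f^q_p$ by $0$. What remains is a monomial of $\cM$, or a bare edge, with legs marked $\pm$ and vertices marked $-$, $0$ or $+$. The marks increase weakly along directed paths, and no edge joins two vertices marked $0$. Every such marking comes from exactly one monomial of $\cM^\ra$.

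A point of $W^m_n$ now determines a marked grid graph. We mark the inputs $-$, the outputs $+$, and each vertex by the sign of its height. For a marked grid graph, let $H'\subset H$ consist of the functions vanishing on the vertices marked $0$.

\begin{definition}
Let $\Gamma$ be a marked grid graph of degree $m+n-3$ in $\cM^\ra$, so that $\dim H'=2g+1$. Consider the determinants of $(\ell,L)$ on $H'$. Here $\ell$ runs over the lengths of the edges, the forms $h(v)$ with $v$ marked $+$, and the forms $-h(v)$ with $v$ marked $-$. If they all have the same sign $s$, we put $\varepsilon'(\Gamma)=(-1)^{\eta'}\omega(\Gamma)s$, where $\eta'$ is the sum of $\deg v_i$ over the pairs $i<j$ with $v_j$ not marked $0$, degrees being taken in $\cM^\ra$. Otherwise we put $\varepsilon'(\Gamma)=0$. We extend $\partial$ to $\cM^\ra$ by
$$
\partial f^1_1=0,\qquad\partial f^m_n=\sum_\Gamma\varepsilon'(\Gamma)\,\Gamma.
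$$
\end{definition}

\begin{thm}\label{thm:morphism}
The function $\Phi+\sum|a_{k,i}|+\sum|b_{j,l}|$ is the support function of a convex polytope $J^m_n$ of dimension $m+n-2$. Its faces correspond to the marked graphs of the points of $W^m_n$, they are combinatorially products of polytopes $K^q_p$ and $J^q_p$, and its cellular boundary is $\partial f^m_n$. We have $\partial^2=0$, and $(\cM^\ra,\partial)$ is a minimal model of the coloured properad of morphisms of bialgebras.
\end{thm}
\begin{proof}
The cone of a marked graph consists of the height functions in $\ker L\cap H'$ having the prescribed signs. The proof of Lemma \ref{lem:transverse} applies to the matrix of $L|_{H'}$. It shows that $L|_{H'}$ is surjective if the cone is non-empty, so that the codimension is again the degree.

In the proof of Lemma \ref{lem:local} we may therefore divide $Z$ by $\ker L\cap H'$, and identify the quotient with $\hat W/H'$. This is the sum of the $W_v$ for the vertices marked $0$ and the $\bar W_v$ for the others. Near $w^0$, the vertices of $\gamma_v$ inherit the mark of $v$ if it is $\pm$, and are marked by the signs of the heights of $w_v$ if it is $0$. This gives the product structure. Lemma \ref{lem:fan} follows as before, a face now being specified by the lengths and the heights that vanish on it. The smallest cone is the origin.

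There are two kinds of walls. On the first kind no vertex is marked $0$, and one vertex has degree one. The new summands are then locally entries of the arrays, up to sign, and the proof of Theorem \ref{thm:polytope} is unchanged. On the second kind all vertices are trivalent, and one is marked $0$. There is no critical crossing, so all summands are locally convex. The entries attached to the vertex marked $0$ change sign, so their absolute values are not linear. This constructs $J^m_n$.

The computation in Lemma \ref{lem:sign}, with the basis $(h^0,r)$ of $H'$ in place of $(\one,h^0,r)$, gives the facets and their incidence numbers $\varepsilon'(\Gamma)$. These do not depend on $\theta$, and $\partial^2=0$ follows as in Theorem \ref{thm:model}.

A cone with no vertex marked $0$ is open in a cone of Lemma \ref{lem:fan}. It is therefore a ray only if its graph is the corolla. Hence
\begin{equation}\label{eqn:df}
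\partial f^m_n=\xi^m_{n,+}(f^1_1)^{\otimes n}-(f^1_1)^{\otimes m}\xi^m_{n,-}+\cdots,
\end{equation}
where each omitted graph has at least two vertices, one of them marked $0$. We thus get a chain map $\cM^\ra\ra\cM$ by identifying the colours, sending $f^1_1$ to the unit and the other $f^m_n$ to zero.

Fix the marks on the legs. The image is then spanned by the monomials with no path from an input marked $+$ to an output marked $-$. It is a direct summand of the complex $\cM(m,n)$. We claim that the map onto this image is a quasi-isomorphism. As in \cite{HLV}, we use a filtration that leaves only the two displayed terms of (\ref{eqn:df}), namely the one by the number of vertices. We must then show that the markings of a fixed monomial in the image form a resolution of $\Z$.

A vertex reaching an output marked $-$ is forced to be marked $-$, and a vertex reached from an input marked $+$ is forced to be marked $+$. If all vertices are forced, there is one marking. Otherwise take an unforced vertex $v$ with no unforced predecessor. The markings with $v$ marked $-$ form a subcomplex. The quotient is acyclic, since changing the mark of $v$ from $0$ to $+$ matches its basis elements in pairs. So we may regard $v$ as forced, and the claim follows by induction.

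By Theorem \ref{thm:model}, the homology of $\cM^\ra$ is concentrated in degree zero. The boundaries of the generators of degree one are the bialgebra relations in each colour, and the two relations saying that $f^1_1$ preserves $\mu$ and $\Delta$.
\end{proof}

For $m=1$ the marked graphs are the painted planar trees, so $J^1_n$ is the multiplihedron, which was first realized as a convex polytope by Forcey \cite{Fo}.

\subsection{Transfer}\hspace{1pt}

\begin{definition}
A \emph{strong homotopy bialgebra} is an algebra over $(\cM,\partial)$. A morphism of strong homotopy bialgebras is an algebra over $(\cM^\ra,\partial)$.
\end{definition}

Transfer theorems for $A_\infty$-bialgebras appear in \cite{SU2}. With the differentials above, transfer takes a form parallel to the formulae of \cite{Gr}.

Let $V$ be a strong homotopy bialgebra over a commutative ring, and let $E$ be a complex. Suppose given chain maps $f:E\ra V$ and $r:V\ra E$, and a homotopy $\phi$, with
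$$
rf=\Id,\qquad fr-\Id=d\phi+\phi d,\qquad\phi f=0.
$$
Put $\phi_m=\sum_{i=1}^m(fr)^{\otimes(i-1)}\otimes\phi\otimes\Id^{\otimes(m-i)}$, and write
$$
\partial f^m_n=\Theta^m_n-(f^1_1)^{\otimes m}\xi^m_{n,-}.
$$
By (\ref{eqn:df}), $\Theta^m_n$ involves only $\xi^m_{n,+}$ and generators with fewer legs.

\begin{proposition}
Let the $\xi^m_{n,+}$ act as the operations of $V$. The recursive formulae
$$
f^1_1=f,\qquad\xi^m_{n,-}=r^{\otimes m}\Theta^m_n,\qquad f^m_n=-\phi_m\Theta^m_n
$$
define a strong homotopy bialgebra structure on $E$, and a morphism $E\ra V$ extending $f$.
\end{proposition}
\begin{proof}
Write $d$ also for the differential on linear maps. By induction on $m+n$, the equation $\partial^2f^m_n=0$ gives $d\Theta^m_n=f^{\otimes m}\partial\xi^m_{n,-}$. Applying $r^{\otimes m}$ we get $d\xi^m_{n,-}=\partial\xi^m_{n,-}$. Since $d\phi_m=(fr)^{\otimes m}-\Id$ and $\phi_mf^{\otimes m}=0$, we also get
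$$
df^m_n=\bigl(\Id-(fr)^{\otimes m}\bigr)\Theta^m_n=\Theta^m_n-f^{\otimes m}\xi^m_{n,-},
$$
which is the value of $\partial f^m_n$.
\end{proof}

\end{document}
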